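# A proof of the Kleppe–Ellia conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a maximal family of linearly normal space curves of degree $d>9$ and genus $g$ lying on smooth cubic surfaces. We prove that every component of the Hilbert scheme containing $W$ has dimension $\max\{4d,\ d+g+18\}$. In particular, $W$ is a component whenever $g\ge 3d-18$. This proves the conjecture of Kleppe and Ellia (1987) on non-reduced components of the Hilbert scheme of space curves.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. Let $\operatorname{Hilb}$ be the Hilbert scheme of $\mathbb P^3$, and let $\mathcal H(d,g)$ be its open subscheme of smooth connected curves of degree $d$ and genus $g$. Let $\mathcal F(d,g)$ be the Hilbert-flag scheme of pairs $(C,S)$, where $[C]\in\mathcal H(d,g)$ and $S\supset C$ is a smooth cubic surface.

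Assume $d>9$, so that $C$ determines $S$. In this paper a *3-maximal family* is the closure $W\subset\mathcal H(d,g)$ of the image of an irreducible component of $\mathcal F(d,g)$. It has dimension $d+g+18$. Every component of $\mathcal H(d,g)$ has dimension at least $4d$, so $W$ can be a component only if $g\ge 3d-18$.

Mumford's non-reduced component of $\mathcal H(14,24)$ is a 3-maximal family [M]. Kleppe [K1] conjectured the general form of this phenomenon. Ellia [E] showed that one must also assume linear normality, that is, $H^1(\mathcal I_C(1))=0$. We use the formulation in [N4, Conjecture 1.1].

**Conjecture (Kleppe–Ellia).** Let $W\subset\mathcal H(d,g)$ be a 3-maximal family with $d>9$ and $g\ge 3d-18$. Suppose that its general member $C$ is linearly normal and that $H^1(\mathcal I_C(3))\neq0$. Then $W$ is an irreducible component of $\mathcal H(d,g)_{\rm red}$, and $\mathcal H(d,g)$ is generically non-reduced along $W$.

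### Previous results

The conjecture was known in the following cases.

- Kleppe [K1] proved it for large genus, in particular for $d\ge18$ and $g>7+(d-2)^2/8$.
- Ellia [E] proved it for $d\ge21$ and $g>G(d,5)$. Here $G(d,5)\approx d^2/10$ is the maximal genus of a curve of degree $d$ lying on no quartic.
- Kleppe–Ottem [KO] and Kleppe [K2] enlarged this range and treated further families under numerical conditions on the class of $C$.
- Nasu proved it when $h^1(\mathcal I_C(3))=1$ [N1], and later whenever $C$ is quadratically normal [N4].

In the setting of the conjecture, quadratic normality means that $C\cdot E\ge2$ for all lines $E\subset S$. The case left open is that of curves meeting some line of $S$ exactly once. The paper [N4] also determines $\dim_{[C]}\mathcal H(d,g)$ for certain obstructed curves with $h^1(N_C)=1$.

### New results

Our main theorem has no restriction on the genus.

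**Theorem A.** *Let $d>9$, and let $W\subset\mathcal H(d,g)$ be a 3-maximal family whose general member is linearly normal. Then every irreducible component of $\mathcal H(d,g)$ containing $W$ has dimension*
$$\max\{4d,\ d+g+18\}.$$

**Theorem B.** *Let $d>9$, and let $W\subset\mathcal H(d,g)$ be a 3-maximal family with general member $C$. Then $W$ is an irreducible component of $\mathcal H(d,g)_{\rm red}$ if and only if $g\ge3d-18$ and $C$ is linearly normal. In that case $\mathcal H(d,g)$ is generically non-reduced along $W$ if and only if $H^1(\mathcal I_C(3))\ne0$. In particular, the Kleppe–Ellia conjecture is true.*

The new part of Theorem B is the sufficiency of the two conditions. Their necessity goes back to [K1], [E] and [DP], and we include a short proof.

### Method

We start from the method that Nasu uses for prime Fano threefolds in [N3], which originates in [N1] and in Mukai–Nasu [MN]. One compares the Hilbert scheme with the smooth flag scheme. The extra tangent vectors come from deformations of the surface with a pole along a rational curve, and their obstructions can be computed on that curve.

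A line with $C\cdot E=2$ produces a simple pole, and the method applies. A line with $C\cdot E=1$ produces a double pole. We avoid double poles by specializing $C$ to a nodal curve $B\cup E_1\cup\dots\cup E_r$, where the $E_i$ are the lines that meet $C$ once. These lines are secants of $B$, and $B$ has only simple poles.

In §3 we show that the obstructions of $B$ over the rings $k[t]/(t^m)$, for all $m$, lie in one small linear subspace. In §4 we let the secants move inside a given component of the Hilbert scheme. Each parameter of this motion supplies a node whose smoothing would give $B$ an obstruction outside that subspace, until the obstruction space is exhausted. Counting parameters and nodes gives Theorem A.

We write $c_+=\max\{c,0\}$ and $A_m=k[t]/(t^m)$. All deformations are embedded in $\mathbb P^3$.

## 2. Curves on a cubic surface

Let $S=\{f=0\}$ be a smooth cubic surface with hyperplane class $H=-K_S$. We use the following standard facts:

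- A divisor class is nef if and only if it is non-negative on the 27 lines.
- A nef class is base point free.
- The sum of two distinct intersecting lines is nef.
- $H^1(\mathcal O_S(m))=0$ for all $m$.

**Lemma 2.1** (cf. [N2, Lemma 2.2]). *Let $D$ be an effective class on $S$. The lines $E$ with $D\cdot E<0$ are pairwise disjoint. The sum $F=\sum(-D\cdot E)E$ over these lines is the fixed part of $|D|$, and $D-F$ is nef.*

*Proof.* If two such lines met, $D$ would be negative on their sum, which is nef. So they are disjoint. Since $E^2=-1$, every member of $|D|$ contains $F$. Thus $D-F$ is effective, and it has degree $0$ on each line of $F$.

Let $\ell$ be any other line. If $\ell$ is disjoint from $F$, then $(D-F)\cdot\ell=D\cdot\ell\ge0$. If $\ell$ meets a line $E$ of $F$, then $(D-F)\cdot\ell=(D-F)\cdot(\ell+E)\ge0$. Hence $D-F$ is nef, and so base point free. ∎

Let $C\subset S$ be a smooth connected curve of degree $d>9$ and genus $g$, with normal bundle $N_C$ in $\mathbb P^3$. We recall the description of the flag scheme from [K1]. There is an exact sequence
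$$0\to N_{C/S}\to N_C\xrightarrow{\ \alpha\mapsto\alpha(f)\ }\mathcal O_C(3)\to0 .$$
The bundle $N_{C/S}=\omega_C(1)$ has $h^1=0$ and $h^0=d+g-1$. Therefore $\mathcal F=\mathcal F(d,g)$ is smooth over the space of cubics, and is smooth of dimension $d+g+18$.

Since $d>9$, the restriction $H^0(\mathcal O_S(3))\to H^0(\mathcal O_C(3))$ is injective. So $T_{(C,S)}\mathcal F$ is the subspace of those $\alpha\in H^0(N_C)$ with $\alpha(f)\in H^0(\mathcal O_S(3))$, and
$$H^0(N_C)/T_{(C,S)}\mathcal F\ \cong\ H^0(\mathcal O_C(3))/H^0(\mathcal O_S(3))\ \cong\ H^1(\mathcal I_C(3)).\tag{1}$$
Serre duality and the Poincaré residue along $C$ give
$$H^1(N_C)^*\cong H^1(\mathcal O_C(3))^*\cong H^0(\omega_C(-3))\cong H^0(\omega_S(C-3H))\cong H^0(S,C-4H).\tag{2}$$
Since $\chi(N_C)=4d$, it follows that
$$h^1(\mathcal I_C(3))-h^0(S,C-4H)=3d-18-g.\tag{3}$$

**Lemma 2.2.** *Suppose that $C-4H$ is effective. Let $E_1,\dots,E_n$ be the lines for which $m_i:=3-C\cdot E_i$ is positive. They are pairwise disjoint, the class $L=C-3H-\sum m_iE_i$ is nef and big, and*
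$$h^1(\mathcal I_C(3))=\sum_i m_i(m_i+1)/2 .$$
*Moreover, $h^1(\mathcal I_{C'}(3))$ has the same value for all $(C',S')$ near $(C,S)$ in $\mathcal F$.*

*Proof.* Lemma 2.1 for $C-3H$ shows that the lines are disjoint and that $L$ is nef. The same lemma for $C-4H$ shows that $L-H$ is effective, so $L$ is big. Thus $H^0(-L)=H^1(-L)=0$ by Kawamata–Viehweg vanishing. With $F=\sum m_iE_i$ we obtain
$$H^1(\mathcal I_C(3))\cong H^1(S,-L-F)\cong H^0(\mathcal O_F(-L)).$$
Since $L\cdot E_i=0$, the sheaf $\mathcal O_F(-L)$ has a filtration with quotients $\mathcal O_{E_i}(j)$, $0\le j<m_i$. This gives the formula.

The 27 lines form a finite étale cover of the space of smooth cubics, and intersection numbers are constant in families. So for a nearby pair the corresponding lines are disjoint and the corresponding class $L'$ is nef and big. The same computation then applies. ∎

## 3. Obstructions for curves meeting every line at least twice

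For a line $E\subset S$, the conics in $|H-E|$ cut out a base point free pencil of degree $2$ on $E$.

**Definition.** A smooth connected curve $B\subset S$ is *admissible* if:

1. $B-4H$ is effective;
2. $B\cdot E\ge2$ for every line $E\subset S$;
3. whenever $B\cdot E=2$, the divisor $B\cap E$ is reduced and does not belong to the pencil cut out on $E$ by $|H-E|$.

In §3 and §4 we fix an admissible curve $B$, of degree $d_B\ge12$ and genus $g_B$. Let $E_1,\dots,E_n$ be the lines with $B\cdot E_i=2$, and put
$$s=h^0(S,B-4H)=h^1(N_B).$$
By Lemma 2.2 these lines are disjoint and $h^1(\mathcal I_B(3))=n$.

We recall how obstructions are computed [H, §6]. Let $\mathcal B'$ and $\mathcal B''$ be local liftings to $A_{m+1}$ of a deformation of $B$ over $A_m$. Their *difference* is the local section $\theta$ of $N_B$ defined by
$$\tilde h|_{\mathcal B''}=t^m\theta(h),$$
where $\tilde h$ lies in the ideal of $\mathcal B'$ and reduces to $h\in\mathcal I_B$. The differences of local liftings form a cocycle. Its class in $H^1(N_B)$ is the obstruction to a global lifting.

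By (2), we regard elements of $H^1(N_B)\cong H^1(\mathcal O_B(3))$ as linear forms on $H^0(\omega_B(-3))$. The class defined by principal parts $h_P$ of rational sections of $\mathcal O_B(3)$ is the form $\sigma\mapsto\sum_P\operatorname{Res}_P(h_P\sigma)$. Universal signs play no role below.

For $\alpha\in H^0(N_B)$, let $B_\alpha$ be the corresponding deformation over $A_2$, and let $\operatorname{ob}(\alpha)$ be the obstruction to lifting it to $A_3$. The next lemma is an explicit form of the computations in [N1], [MN] and [N4]. We need the exact shape of the answer, so we give a full proof.

**Lemma 3.1.** *There are linear coordinates $\xi_1,\dots,\xi_n$ on $H^0(N_B)/T_{(B,S)}\mathcal F$, constants $\kappa_i\in k^*$, and elements $\delta_1,\dots,\delta_n\in H^1(N_B)$ spanning a subspace of dimension $\min\{n,s\}$, such that*
$$\operatorname{ob}(\alpha)=\sum_{i=1}^n\kappa_i\,\xi_i(\alpha)^2\,\delta_i\qquad\text{for all }\alpha\in H^0(N_B).$$

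*Proof.* **Step 1: the coordinates.** Fix $E=E_i$. Choose general linear forms $x,y$ vanishing on $E$, and write $f=xq-yp$ with quadratic forms $p,q$. On $S$ we have
$$\operatorname{div}(x)=E+\Gamma,\qquad \operatorname{div}(y)=E+\Gamma',$$
where $\Gamma=\{x=p=0\}$ and $\Gamma'=\{y=q=0\}$ are disjoint smooth conics. By generality, $\Gamma$ is transverse to $B$ and to $E$, and it avoids $B\cap E$. The forms $p|_E,q|_E$ have no common zero and span the pencil on $E$.

The rational section
$$\psi=p/x=q/y$$
of $\mathcal O_S(1)$ has polar divisor $E$. Choose a quadratic form $a$ whose restriction to $E$ has divisor $B\cap E$. Admissibility says that
$$a|_E\notin\langle p|_E,\ q|_E\rangle.\tag{4}$$
The rational section $\beta_i=a\psi$ of $\mathcal O_S(3)$ has a simple pole along $E$. Its restriction $v_i=\beta_i|_B$ is regular, because $a$ vanishes on $B\cap E$.

By Lemma 2.2 we have $H^0(S,3H+\sum E_j-B)=0$, so $H^0(S,3H+\sum E_j)$ restricts injectively to $B$. The $\beta_i$ have poles along different lines. Hence the $v_i$ are linearly independent modulo $H^0(\mathcal O_S(3))$, and by (1) they form a basis of the quotient. We define the $\xi_i$ by
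$$\alpha(f)=\beta|_B,\qquad \beta=\beta_0+\sum_i\xi_i(\alpha)\beta_i,\qquad\beta_0\in H^0(\mathcal O_S(3)).$$

**Step 2: the elements $\delta_i$.** Let $\sigma\in H^0(\omega_B(-3))$. By (2), $\sigma=\operatorname{Res}_B\Omega$ for a unique $\Omega\in H^0(\omega_S(B-3H))$. Since $(B-4H)\cdot E_j=-2$, the form $\Omega$ vanishes to order at least $2$ along every $E_j$.

Keep the notation of Step 1 for $E=E_i$. The rational 2-form $\psi^3\Omega$ has at most simple poles along $B+E$. Its residue along $E$ lies in the one-dimensional space $H^0(\omega_E(B\cap E))$. Fix a generator $\mu$ of $H^0(\omega_E(2))$, and define $\delta_i$ by
$$\operatorname{Res}_E(\psi^3\Omega)=\delta_i(\sigma)\,\mu/a.\tag{5}$$
Thus $\delta_i(\sigma)=0$ if and only if $\Omega$ vanishes to order at least $3$ along $E_i$.

The common kernel of $\delta_1,\dots,\delta_{i-1}$ is therefore $H^0(S,D_i)$, where
$$D_i=B-4H-2\sum_{j=1}^nE_j-\sum_{j<i}E_j.$$
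We have $D_i\cdot E_i=0$. If this kernel is nonzero, Lemma 2.1 shows that $E_i$ is not a fixed component of $|D_i|$, so $\delta_i$ does not vanish on the kernel. Hence the $\delta_i$ span a space of dimension $\min\{n,s\}$. (This argument is that of [N2, Lemma 2.3].)

**Step 3: reduction to a connecting map.** Let $\partial_\alpha:H^0(\mathcal O_B(3))\to H^1(\mathcal O_B(3))$ be the connecting map of
$$0\to\mathcal O_B(3)\xrightarrow{\,t\,}\mathcal O_{B_\alpha}(3)\to\mathcal O_B(3)\to0.$$
Choose local liftings $\mathcal B_j$ of $B_\alpha$ to $A_3$. Then $f|_{\mathcal B_j}=tw_j$, where $w_j$ is a local section of $\mathcal O_{B_\alpha}(3)$ lifting $\alpha(f)$. Extend $w_j$ to a local section $\tilde w_j$ on the ambient space. The section $f-t\tilde w_j$ vanishes on $\mathcal B_j$ and restricts to $t(w_l-w_j)$ on $\mathcal B_l$. So the difference $\theta_{jl}$ of these liftings satisfies $t\,\theta_{jl}(f)=w_l-w_j$.

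Cubic forms lift to $B_\alpha$, so $\partial_\alpha(\beta_0|_B)=0$. We conclude that
$$\operatorname{ob}(\alpha)=\partial_\alpha(\alpha(f))=\sum_i\xi_i(\alpha)\,\partial_\alpha(v_i).\tag{6}$$

**Step 4: principal parts.** Fix $i$ again. Away from $\{x=0\}$, the section $ap/x$ on $B_\alpha$ lifts $v_i$. At each $P\in B\cap\{x=0\}$ choose a regular local lifting $\tilde v_P$ of $v_i$, and write
$$\tilde v_P-ap/x=t\,h_P.$$
The principal parts of the $h_P$ represent $\partial_\alpha(v_i)$.

Suppose $P\in B\cap E$. Multiplying the last equation by $x$ shows that $xh_P$ is regular at $P$. Since $x|_B$ has a simple zero at $P$, the section $h_P$ has at most a simple pole. As $\sigma$ vanishes at $P$, this point contributes no residue.

Suppose $P\in B\cap\Gamma$. Then $y(P)\ne0$, and we may take $\tilde v_P=aq/y$. On $B_\alpha$ we have
$$\frac{aq}{y}-\frac{ap}{x}=\frac{af}{xy}=t\,\frac{a\,\alpha(f)}{xy}.$$
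Consequently
$$\langle\partial_\alpha(v_i),\sigma\rangle=\sum_{P\in B\cap\Gamma}\operatorname{Res}_P\operatorname{Res}_B\Theta,\qquad\text{where}\quad\Theta=\frac{a\,\beta\,\Omega}{xy}.\tag{7}$$

**Step 5: moving the residues to $E$.** The rational 2-form $\Theta$ has at most simple poles along $B+E+\Gamma+\Gamma'$, and no other poles. Indeed, its pole order along $E$ is at most $1+2-2=1$, and along the other $E_j$ the zero of $\Omega$ cancels the pole of $\beta$.

This divisor has normal crossings near $\Gamma$. At a crossing, the two iterated residues differ by a sign. The residue theorem for $\operatorname{Res}_\Gamma\Theta$ therefore turns (7) into
$$\langle\partial_\alpha(v_i),\sigma\rangle=-\sum_{P\in E\cap\Gamma}\operatorname{Res}_P\operatorname{Res}_E\Theta.$$
Since $\psi^2=pq/(xy)$, we can write
$$\Theta=\frac a{pq}\cdot\frac\beta\psi\cdot\psi^3\Omega.$$
The restriction of $\beta/\psi$ to $E$ is $\xi_i(\alpha)\,a|_E$. By (5),
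$$\operatorname{Res}_E\Theta=\xi_i(\alpha)\,\delta_i(\sigma)\,\frac{a\mu}{pq}.$$
Thus $\partial_\alpha(v_i)=\kappa(a|_E)\,\xi_i(\alpha)\,\delta_i$, where $\kappa$ is the linear form on $H^0(\mathcal O_E(2))$ given by
$$\kappa(b)=-\sum_{P\in E,\ p(P)=0}\operatorname{Res}_P\frac{b\mu}{pq}.$$

We have $\kappa(p)=0$, because $\mu/q$ is regular at the zeros of $p$. We have $\kappa(q)=0$ by the residue theorem on $E$. Finally $\kappa(b)\neq0$ if $b$ vanishes at exactly one of the two zeros of $p$. So $\ker\kappa=\langle p|_E,q|_E\rangle$, and $\kappa_i:=\kappa(a|_E)$ is nonzero by (4). Substituting in (6) proves the lemma. ∎

We now pass from the primary obstruction to obstructions of every order.

**Proposition 3.2.**

(a) $\dim_{[B]}\operatorname{Hilb}\le d_B+g_B+18+(n-s)_+$.

(b) *There is a subspace $\Lambda\subset H^0(\omega_B(-3))$ of dimension $(s-n)_+$ with the following property. For every $m\ge1$ and every deformation of $B$ over $A_m$, the obstruction to lifting it to $A_{m+1}$ vanishes on $\Lambda$.*

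*Proof.* Put $e=d_B+g_B+18$. The flag scheme is smooth of dimension $e$ at $(B,S)$, and its tangent space injects into $H^0(N_B)$ with codimension $n$. We can therefore write
$$\widehat{\mathcal O}_{\operatorname{Hilb},[B]}=\mathcal P/I,\qquad \widehat{\mathcal O}_{\mathcal F,(B,S)}=\mathcal P/(\xi),\qquad \mathcal P=k[[\eta_1,\dots,\eta_e,\xi_1,\dots,\xi_n]].$$
Here $I\subset\mathfrak m^2\cap(\xi)$, where $\mathfrak m$ is the maximal ideal of $\mathcal P$, and the $\xi_i$ induce the coordinates of Lemma 3.1.

We claim that $I\subset(\xi)^2$. By (1) and Lemma 2.2, $h^0(N_{B'})=e+n$ for all $(B',S')$ near $(B,S)$. Since $\mathcal F$ is reduced, the pullback of $\Omega^1_{\operatorname{Hilb}}$ to $\mathcal F$ is locally free of rank $e+n$ near $(B,S)$. Its completion is the quotient of the free $\mathcal P/(\xi)$-module on the $e+n$ symbols $d\eta_j,d\xi_i$ by the elements $dh$, $h\in I$. Hence all partial derivatives of each $h\in I$ lie in $(\xi)$. Together with $I\subset(\xi)$, this proves the claim.

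Next choose a Kuranishi map $\Phi\in H^1(N_B)\otimes I$ as follows. For $N\gg0$, the small extension
$$\mathcal P/(\mathfrak mI+\mathfrak m^N)\to\mathcal P/(I+\mathfrak m^N)$$
has kernel $I/\mathfrak mI$, by the Artin–Rees lemma. The obstruction to lifting the universal family across it lies in $H^1(N_B)\otimes I/\mathfrak mI$ and is independent of $N$. Let $\Phi$ be a lift of this element.

A deformation over $A_m$ is induced by a local homomorphism $\varphi:\mathcal P\to k[[t]]$ with $\varphi(I)\subset(t^m)$. By functoriality of obstructions, its obstruction is the coefficient of $t^m$ in $\varphi(\Phi)$. Taking $m=2$, Lemma 3.1 identifies the quadratic part of $\Phi$. With the claim, this gives
$$\Phi\equiv Q(\xi):=\sum_i\kappa_i\xi_i^2\delta_i\pmod{\mathfrak m\,(\xi)^2}.\tag{8}$$

(a) The tangent cone of $\mathcal P/I$ lies in $\mathbb A^e\times\{Q=0\}$. The set $\{Q=0\}\subset\mathbb A^n$ is the preimage of a linear space of dimension $n-\min\{n,s\}$ under the finite map $(\xi_i)\mapsto(\kappa_i\xi_i^2)$. This proves (a).

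(b) If $s<n$, take $\Lambda=0$. Otherwise the $\delta_i$ are linearly independent, and we take $\Lambda=\bigcap_i\ker\delta_i$.

Let $\varphi$ be as above. If all $\varphi(\xi_i)$ vanish, then $\varphi(\Phi)=0$ and the obstruction is zero. If not, write $\varphi(\xi)=t^lc+O(t^{l+1})$ with $0\ne c\in k^n$. By (8),
$$\varphi(\Phi)=t^{2l}Q(c)+O(t^{2l+1}).$$
Here $Q(c)\ne0$, because the $\delta_i$ are independent. Since $\varphi(\Phi)\equiv0\pmod{t^m}$, we get $m\le2l$. So the obstruction is either $0$ or $Q(c)$, and both vanish on $\Lambda$. ∎

## 4. Attaching secant lines

Fix $r\ge0$. Consider tuples $(B';P_1,\dots,P_{2r})$, where $[B']\in\mathcal H(d_B,g_B)$ and the $P_\nu$ are distinct points of $B'$, such that:

- the lines $\ell_i=\overline{P_{2i-1}P_{2i}}$ are pairwise disjoint;
- the scheme $\ell_i\cap B'$ consists of the two reduced points $P_{2i-1},P_{2i}$.

These tuples form an open subscheme $\mathcal U$ of the $2r$-fold fibre power of the universal curve over $\mathcal H(d_B,g_B)$. The curve $B'\cup\ell_1\cup\dots\cup\ell_r$ has $2r$ nodes and no other singularities. It has degree $d_B+r$ and arithmetic genus $g_B+r$.

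Over $\mathcal U$, the universal curve $\mathcal B$ and the union $\mathcal L$ of the universal lines meet exactly along the $2r$ sections. This holds scheme-theoretically, because it holds on fibres and the sections are flat. The sequence
$$0\to\mathcal O_{\mathcal B\cup\mathcal L}\to\mathcal O_{\mathcal B}\oplus\mathcal O_{\mathcal L}\to\mathcal O_{\mathcal B\cap\mathcal L}\to0$$
then shows that the union is flat and commutes with base change. We obtain a morphism
$$\pi:\mathcal U\to\operatorname{Hilb}.$$
Let $U_B\subset B^{2r}$ be the fibre of $\mathcal U$ over our admissible curve $B$. For $\mathbf P\in U_B$, let $X_{\mathbf P}$ be the corresponding nodal curve. Its lines need not lie on $S$.

### Smoothing parameters

Let $\mathcal X$ be a deformation of $X_{\mathbf P}$ over a complete Noetherian local $k$-algebra $R$ with residue field $k$. By the versal deformation of a node [H, §14],
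$$\widehat{\mathcal O}_{\mathcal X,P_\nu}\cong R[[u,w]]/(uw-z_\nu),\qquad z_\nu\in\mathfrak m_R.$$
We choose the coordinates so that, in the closed fibre, $B$ is the branch $w=0$. We call $z_\nu$ the *smoothing parameter* at $P_\nu$.

Suppose that $R$ is Artinian and all $z_\nu$ vanish. Then $\mathcal X$ decomposes canonically. Let $\mathcal B$ be the scheme-theoretic closure in $\mathcal X$ of the open subscheme supported on $B\setminus\{P_\nu\}$, and define $\mathcal L_i$ in the same way from $\ell_i$. At a node these closures are given by $w=0$ and $u=0$. So they are flat deformations of $B$ and $\ell_i$, they meet along sections, and their union is $\mathcal X$. A flat deformation of a line is a line. We have shown:

$(*)$ *If $R$ is Artinian and all $z_\nu=0$, then the classifying map $\operatorname{Spec}R\to\operatorname{Hilb}$ lifts to a map $\operatorname{Spec}R\to\mathcal U$ centred at $\mathbf P$. The lift is compatible with passing to quotients of $R$.*

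The next lemma uses the familiar fact that smoothing a node gives a normal vector field with a simple pole in the direction of the other branch; see Hartshorne–Hirschowitz [HH].

**Lemma 4.1.** *Let $\mathbf P\in U_B$ and $J\subset\{1,\dots,2r\}$. Assume that:*

1. *for each $\nu\in J$, the line of $X_{\mathbf P}$ through $P_\nu$ is transverse to $S$ at $P_\nu$;*
2. *the points $P_\nu$, $\nu\in J$, impose independent conditions on the space $\Lambda$ of Proposition 3.2.*

*Let $\mathcal X$ be a deformation of $X_{\mathbf P}$ over $k[[t]]$ with $z_\nu=0$ for all $\nu\notin J$. Then $z_\nu=0$ for all $\nu$.*

*Proof.* Suppose not. Let $m\ge1$ be the least order of vanishing of the $z_\nu$, and write $z_\nu\equiv c_\nu t^m\pmod{t^{m+1}}$. Then $c_\nu=0$ for $\nu\notin J$, and $c_{\nu_0}\ne0$ for some $\nu_0\in J$.

By $(*)$, the curve $\mathcal X\otimes A_m$ contains a deformation $\mathcal B$ of $B$ over $A_m$. We compute the obstruction $o$ to lifting $\mathcal B$ to $A_{m+1}$. Over $B\setminus\{P_1,\dots,P_{2r}\}$, the curve $\mathcal X\otimes A_{m+1}$ provides a lifting. So $o$ is represented by the principal parts of its differences $\theta_\nu$ with local liftings at the points $P_\nu$. These principal parts do not depend on the local liftings, and they can be computed after completion.

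Take affine coordinates on $\mathbb P^3$ near $P_\nu$. In $k[[t,u,w]]/(uw-z_\nu)$, the vector of coordinate functions has the form
$$\gamma(t,u)+w\,\lambda(t,w),$$
where $\gamma$ and $\lambda$ are vectors of power series. The vector $\tau_\nu=\lambda(0,0)$ is a nonzero tangent vector to the line through $P_\nu$.

Modulo $t^m$, the series $\gamma$ parametrizes $\mathcal B$. Modulo $t^{m+1}$, it therefore parametrizes a lifting of $\mathcal B$ on the whole formal disc. On the punctured disc we have $w=z_\nu/u$, so there $\mathcal X\otimes A_{m+1}$ is parametrized by
$$\gamma(t,u)+t^m\,c_\nu\tau_\nu/u .$$
Hence $\theta_\nu(f)$ has principal part $c_\nu\,df_{P_\nu}(\tau_\nu)/u$, where we use the affine chart to trivialize $\mathcal O(1)$. For $\sigma\in H^0(\omega_B(-3))$ we get
$$\langle o,\sigma\rangle=\pm\sum_{\nu\in J}c_\nu\,df_{P_\nu}(\tau_\nu)\,\operatorname{Res}_{P_\nu}(\sigma/u).$$

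By assumption 1, $df_{P_{\nu_0}}(\tau_{\nu_0})\ne0$. By assumption 2, some $\sigma\in\Lambda$ is nonzero at $P_{\nu_0}$ and vanishes at the other $P_\nu$ with $\nu\in J$. Then $\langle o,\sigma\rangle\ne0$, contradicting Proposition 3.2(b). ∎

Every family of secants has enough nodes to which this lemma applies.

**Lemma 4.2.** *Let $Y\subset U_B$ be an irreducible closed subset of dimension $j$. There is a set $J\subset\{1,\dots,2r\}$ with $|J|=\min\{j,\dim\Lambda\}$ such that both assumptions of Lemma 4.1 hold for general $\mathbf P\in Y$.*

*Proof.* For an index $\nu$, let $\nu'$ be the other index on the same line. That line fails to be transverse to $S$ at $P_\nu$ exactly when
$$\sum_{l=0}^3(P_{\nu'})_l\,\frac{\partial f}{\partial x_l}(P_\nu)=0.\tag{9}$$
Let $T$ be the set of indices $\nu$ for which (9) does not hold identically on $Y$. We claim that the projection $Y\to B^T$ has finite fibres. Let $\nu\notin T$. There are two cases.

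If $\nu'\in T$, then (9) says that $P_\nu$ lies on the polar quadric of $P_{\nu'}$. The equation of this quadric is nonzero, because $S$ is not a cone. The quadric does not contain $B$, because $d_B>6$. So $P_{\nu'}$ determines $P_\nu$ up to finitely many choices.

If $\nu'\notin T$, then the restriction of $f$ to the line vanishes doubly at two distinct points. So the line is one of the 27 lines of $S$, and again there are finitely many choices for $P_\nu$.

This proves the claim, so the image of $Y$ in $B^T$ has dimension $j$. By extracting a transcendence basis, we find $T'\subset T$ with $|T'|=j$ such that $Y\to B^{T'}$ is dominant. Let $J\subset T'$ be any subset with $\min\{j,\dim\Lambda\}$ elements.

Assumption 1 holds for general $\mathbf P\in Y$, because $J\subset T$. Assumption 2 holds because $Y\to B^J$ is dominant, and at most $\dim\Lambda$ general points of the integral curve $B$ impose independent conditions on $\Lambda$. ∎

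**Proposition 4.3.** *Let $V$ be an irreducible component of $\operatorname{Hilb}$ that contains $[X_{\mathbf P}]$ for some $\mathbf P\in U_B$. Then*
$$\dim V\le d_B+g_B+18+2r+(n+2r-s)_+ .$$

*Proof.* Give $V$ its reduced structure, and let $Z=\pi^{-1}(V)\subset\mathcal U$. The fibre $Z\cap U_B$ is nonempty. Let $Y$ be an irreducible component of this fibre of maximal dimension $j$, so that $j\le2r$. Choose $J$ as in Lemma 4.2, and replace $\mathbf P$ by a general point of $Y$. The fibre dimension inequality for $Z\to\mathcal H(d_B,g_B)$ gives
$$\dim_{\mathbf P}Z\le\dim_{[B]}\operatorname{Hilb}+j.\tag{10}$$

Let $R$ be the completed local ring of $V$ at $[X_{\mathbf P}]$. Since $V$ is irreducible, $\dim R=\dim V$. Let $z_1,\dots,z_{2r}\in R$ be the smoothing parameters of the universal family, and put
$$R'=R/(z_1,\dots,z_{2r}),\qquad R''=R/(z_\nu:\nu\notin J).$$
Apply $(*)$ to the Artinian quotients of $R'$. It shows that the surjection $R\to R'$ factors through $\widehat{\mathcal O}_{Z,\mathbf P}$. Hence
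$$\dim R'\le\dim_{\mathbf P}Z.\tag{11}$$

We claim that every $z_\nu$ is nilpotent in $R''$. If some $z_\nu$ is not, there is a prime $\mathfrak q\subset R''$ with $z_\nu\notin\mathfrak q$ and $\dim R''/\mathfrak q=1$. The normalization of $R''/\mathfrak q$ is isomorphic to $k[[t]]$. The induced deformation over $k[[t]]$ contradicts Lemma 4.1.

Therefore $\dim R''=\dim R'$. Krull's principal ideal theorem, together with (10) and (11), gives
$$\begin{aligned}\dim V&\le\dim R''+2r-|J|\\&\le\dim_{[B]}\operatorname{Hilb}+2r+j-\min\{j,\dim\Lambda\}\\&\le\dim_{[B]}\operatorname{Hilb}+2r+(2r-\dim\Lambda)_+ .\end{aligned}$$
The result now follows from Proposition 3.2 and the identity
$$(n-s)_++\bigl(2r-(s-n)_+\bigr)_+=(n+2r-s)_+ .\qquad∎$$

## 5. Proofs of the theorems

### Proof of Theorem A

Let $V$ be an irreducible component of $\operatorname{Hilb}$ containing $W$. We have $\dim V\ge4d$ and $\dim V\ge\dim W=d+g+18$. It remains to prove the upper bound.

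Let $C\subset S$ be a general member of $W$. If $C-4H$ is not effective, then $H^1(N_C)=0$ by (2), so $\dim V=4d$. Assume from now on that $s:=h^0(S,C-4H)>0$.

The curve $C$ meets every line $E\subset S$. Otherwise the five-dimensional space $H^0(S,H+E)$ would restrict to $H^0(\mathcal O_C(1))$. This restriction is injective, because $H\cdot(H+E-C)=4-d<0$. That contradicts linear normality.

Number the lines of Lemma 2.2 so that
$$C\cdot E_i=1\quad(1\le i\le r),\qquad C\cdot E_i=2\quad(r<i\le n).$$
That lemma gives $h^1(\mathcal I_C(3))=3r+(n-r)=n+2r$. By (3),
$$n+2r-s=3d-18-g.\tag{12}$$

Let $L$ be the nef class of Lemma 2.2, and consider
$$D=C-\sum_{i=1}^rE_i=2H+\Bigl(H+\sum_{i=1}^nE_i\Bigr)+L .$$
The class $H+\sum E_i$ has degree $0$ on each $E_i$ and positive degree on every other line. So it is nef, and $D$ is the sum of a very ample class and a base point free class. Hence $D$ is very ample.

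Let $B\in|D|$ be general. It is smooth and connected by Bertini's theorem. We check that it is admissible.

1. The lines $E_1,\dots,E_r$ are fixed components of $|C-4H|$, so $h^0(S,B-4H)=s>0$.
2. We have $B\cdot E_i=2$ for $1\le i\le n$, and $B\cdot\ell\ge3$ for every other line $\ell$.
3. The system $|D|$ cuts out on $E_i$ a very ample system of degree $2$, which must be complete. So $B\cap E_i$ is a general divisor of degree $2$ on $E_i$.

Thus $B$ is admissible, with the same numbers $n$ and $s$. The curve
$$X=B\cup E_1\cup\dots\cup E_r\in|C|$$
has the form $X_{\mathbf P}$ with $\mathbf P\in U_B$. In particular $d_B=d-r$ and $g_B=g-r$.

The smooth connected members of $|C|$ give an irreducible subset of $\mathcal F(d,g)$ through $(C,S)$. Since $\mathcal F(d,g)$ is smooth, they all belong to $W$. They are dense in $|C|$, so $[X]\in V$. Proposition 4.3 and (12) now give
$$\dim V\le d+g+18+(3d-18-g)_+=\max\{d+g+18,\ 4d\}.\qquad∎$$

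### Proof of Theorem B

Suppose that $g\ge3d-18$ and that $C$ is linearly normal. By Theorem A, a component containing $W$ has dimension $d+g+18=\dim W$. So it equals $W$.

Whenever $W$ is a component, (1) shows that the tangent space of $\mathcal H(d,g)$ at a general point $[C]$ of $W$ has dimension $\dim W+h^1(\mathcal I_C(3))$. Hence $\mathcal H(d,g)$ is generically non-reduced along $W$ exactly when $H^1(\mathcal I_C(3))\ne0$. This proves the conjecture.

Conversely, suppose that $W$ is a component. Then $d+g+18\ge4d$, so $g\ge3d-18$ and
$$C^2=2g-2+d\ge7d-38,\qquad (C-H)^2\ge5d-35>0 .$$
Assume that $C$ is not linearly normal, so that $H^1(S,H-C)\ne0$. By Kawamata–Viehweg vanishing, $C-H$ is not nef. Hence some line $E\subset S$ is disjoint from $C$. The Hodge index theorem for $C$ and $H+E$ gives $d^2\ge4C^2\ge28d-152$. Since $d>9$, this forces $d\ge21$.

The system $|H+E|$ maps $S$ onto a quartic del Pezzo surface $S'\subset\mathbb P^4$ and contracts $E$ to a point $O$. It embeds $C$ as a curve $C'$ not containing $O$, and $C$ is the projection of $C'$ from $O$. Moving the centre of projection gives an irreducible family of smooth curves containing $C$.

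The general member of this family lies on an irreducible quartic surface, namely a general projection of $S'$. Since $d>12$, it lies on no cubic, so it does not belong to $W$. But a general point of the component $W$ lies on no other component. This contradiction shows that $C$ is linearly normal. ∎

### An example

Write $S$ as the blow-up of $\mathbb P^2$ at six points, with the usual basis $l,e_1,\dots,e_6$ of $\operatorname{Pic}S$. For $m\ge2$ take
$$C\sim4H+m(l-e_1)+3e_6 .$$
Then $d=2m+15$ and $g=7m+25$, so $g-(3d-18)=m-2$. We have $C\cdot e_6=1$, and $C\cdot\ell\ge4$ for every other line $\ell$. Thus $C$ is linearly normal but not quadratically normal, and $h^1(\mathcal I_C(3))=3$.

Theorem B gives a generically non-reduced component of $\mathcal H(2m+15,\,7m+25)$ of dimension $9m+58$. In this series the genus grows only linearly with the degree. Its first member is a 76-dimensional component of $\mathcal H(19,39)$, on the boundary $g=3d-18$ of the conjectured range.
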